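\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cl}{Claim}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\ep}{\varepsilon}
\newcommand{\tw}[1]{\langle #1\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}

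\title{Positivity of extensions by nef vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine which vector bundles have only pseudo-effective extensions by nef vector bundles, on all finite covers. We prove that an extension of a vector bundle $\cQ$ of rank $r$ by a nef (resp.~an ample) vector bundle is pseudo-effective (resp.~big) as soon as $\cQ\tw{-\frac1{r+1}\det\cQ}$ is so. The case $r=1$ is a theorem of Ejiri, Fujino, and Iwai. We also show that the constant $\frac1{r+1}$ is optimal for every $r\ge2$ and in every dimension at least two. All results hold in arbitrary characteristic.
\end{abstract}
\maketitle

\section{Introduction}

Ampleness and nefness of vector bundles pass to extensions (see \cite[\S6]{Laz04II}). It was asked in \cite[Problem~4.3]{HIM22} and \cite[Question~2.23]{FR23} whether bigness and pseudo-effectivity in the sense of Viehweg (see Definition~\ref{defn:psef}) behave in the same way. Ejiri, Fujino, and Iwai gave a counterexample in which the subbundle is big but not nef (\cite[Theorem~1.3]{EFI23}). More recently, Langer found a non-ample extension of ample bundles on a non-proper scheme (\cite[\S5]{Lan26a}), and proved that tensor operations do preserve weak positivity in every characteristic (\cite{Lan26b}).

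These results leave the case of a nef subbundle on a projective variety.
\begin{prob}\label{prob:main}
Let
\begin{equation}\label{eq:ext}\tag{$\sharp$}
0\to\cG\to\cE\to\cQ\to0
\end{equation}
be an exact sequence of vector bundles with $\cG$ nef $($resp.~ample$)$. How positive must $\cQ$ be in order that $\cE$ be pseudo-effective $($resp.~big$)$?
\end{prob}
When $\cQ$ is a line bundle, it is enough that $\cQ$ be pseudo-effective (resp.~big), by \cite[Theorem~1.2]{EFI23}. A possible route to higher rank is proposed in \cite[Question~3.2]{EFI23}, which asks whether every big vector bundle becomes generically globally generated on a finite cover.

We give a numerical answer and a structural answer to Problem~\ref{prob:main}. The numerical one extends \cite[Theorem~1.2]{EFI23} to quotients of any rank.

\begin{thm}\label{thm:det}
Let $X$ be a normal projective variety over an algebraically closed field. Let \eqref{eq:ext} be an exact sequence of vector bundles on $X$, and put $r:=\rank\cQ$.
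\begin{enumerate}[$(1)$]
\item If $\cG$ is nef and $\cQ\tw{-\frac1{r+1}\det\cQ}$ is pseudo-effective, then $\cE$ is pseudo-effective.
\item If $\cG$ is ample and $\cQ\tw{-\frac1{r+1}\det\cQ}$ is big, then $\cE$ is big.
\end{enumerate}
\end{thm}

For $r=1$, the assumption on $\cQ$ just says that $\cQ$ is pseudo-effective (resp.~big). In general it holds if $S^{r+1}(\cQ)\otimes(\det\cQ)^{-1}$ is pseudo-effective (resp.~big), or if $\cQ=\cR\otimes\det\cR$ with $\cR$ pseudo-effective (resp.~big).

The next theorem shows that for $r\ge2$ no smaller constant works, even if the dimension and the rank of $\cG$ are prescribed.

\begin{thm}\label{thm:sharp}
Let $k$ be an algebraically closed field. Fix integers $n\ge2$, $r\ge2$, $g\ge1$ and a rational number $0\le c<\frac1{r+1}$. Then some smooth projective variety of dimension $n$ over $k$ carries an exact sequence \eqref{eq:ext} of vector bundles such that:
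\begin{itemize}
\item $\cG$ is ample of rank $g$;
\item $\cQ$ has rank $r$, and both $\cQ$ and $\cQ\tw{-c\det\cQ}$ are big;
\item $\cE$ is not pseudo-effective.
\end{itemize}
\end{thm}

In particular, \cite[Question~3.2]{EFI23} has a negative answer below the constant $\frac1{r+1}$. In positive characteristic it has an affirmative answer at this constant (see Remark~\ref{rem:question}).

The structural answer is a necessary and sufficient condition. Pseudo-effectivity of $\cQ$ provides subsheaves of full rank in the symmetric powers of $\cQ$ that are globally generated after a small twist. What is needed in addition is that these subsheaves be closed under differentiation along the fibers. We call such a family a \emph{Taylor system} (see Definition~\ref{defn:taylor}).

\begin{thm}\label{thm:criterion}
Let $X$ be a normal projective variety over an algebraically closed field, and let $H$ be an ample Cartier divisor on $X$. For a vector bundle $\cQ$ on $X$, the following are equivalent.
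\begin{enumerate}
\item[$(\mathrm a)$] For every surjective morphism $\pi:Y\to X$ from a projective variety, every extension of $\pi^*\cQ$ by a nef vector bundle is pseudo-effective.
\item[$(\mathrm b)$] For every finite surjective morphism $\pi:Y\to X$ from a normal variety, every extension of $\pi^*\cQ$ by a globally generated vector bundle is pseudo-effective.
\item[$(\mathrm c)$] For every $\alpha\in\mathbb Z_{>0}$, there are $\beta\in\mathbb Z_{>0}$ and a Taylor system $(\cA_j)$ of length $\alpha\beta$ in $\cQ$ such that every $\cA_j(\beta H)$ is globally generated.
\end{enumerate}
\end{thm}

The proof of \cite[Theorem~1.2]{EFI23} proceeds by finding, on a cover and after a small twist, a nef subsheaf of full rank in the quotient. On surfaces, this turns out to be the only way in which (a) can hold.

\begin{thm}\label{thm:surface}
In Theorem~\ref{thm:criterion}, assume that $X$ is a smooth surface. Then $(\mathrm a)$--$(\mathrm c)$ are equivalent to the following.
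\begin{enumerate}
\item[$(\mathrm d)$] For every $\ep\in\mathbb Q_{>0}$, there are a surjective morphism $\pi:Y\to X$ from a smooth projective surface and a locally free subsheaf $\cN\subset\pi^*\cQ$ of full rank such that $\cN\tw{\ep\pi^*H}$ is nef.
\end{enumerate}
\end{thm}

Several of our tools are classical. That a twist by the determinant strengthens positivity is familiar from the work of Griffiths \cite{Gri69}, Mourougane \cite{Mou97}, and Berndtsson \cite{Ber09}. In characteristic zero we combine this principle with Viehweg's fiber product trick \cite{Vie83}. In positive characteristic we combine the argument of \cite{EFI23} with the Cartier operator; the relative Frobenius of a projective bundle is used in a similar spirit in \cite[\S7]{Ara04}. Theorem~\ref{thm:criterion} rests on Beilinson's monad \cite{Bei78}, and the iterated elementary modifications in the proof of Theorem~\ref{thm:surface} are in the style of Langton \cite{Lgt75}.

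\section{Definitions}

We work over an algebraically closed field $k$, and varieties are integral. We write $S^m(\cE)$ for the $m$-th symmetric power of $\cE$ and $S(\cE)$ for the symmetric algebra. A subsheaf has \emph{full rank} if the inclusion is bijective at the generic point. A coherent sheaf is \emph{generically globally generated} if its global sections span its generic stalk. In this section, $X$ is a projective variety, $H$ is an ample Cartier divisor on $X$, and $D\in\mathrm{Pic}(X)\otimes\mathbb Q$.

\begin{defn}\label{defn:psef}
Let $\cE$ be a vector bundle on $X$. The formal twist $\cE\tw D$ is \emph{pseudo-effective} if, for every $\ep\in\mathbb Q_{>0}$, the bundle $S^m(\cE)(mD+m\ep H)$ is generically globally generated for all sufficiently divisible $m>0$. It is \emph{big} if $\cE\tw{D-\ep H}$ is pseudo-effective for some $\ep\in\mathbb Q_{>0}$.
\end{defn}

These notions do not depend on $H$, and they persist when a nef divisor is added to $D$. If $\cE\tw{D+\ep H}$ is pseudo-effective for all $\ep>0$, then so is $\cE\tw D$. The surjections $S^l(S^m(\cE))\to S^{lm}(\cE)$ show that one value of $m$ suffices for each $\ep$, and that $\cE\tw D$ is pseudo-effective whenever $S^m(\cE)\tw{mD}$ is. Hence for $D=0$ we recover the definitions of \cite[\S2]{EFI23}.

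\begin{defn}\label{defn:nef}
Let $\cF$ be a coherent sheaf on $X$. We call $\cF\tw D$ \emph{nef} if $\deg\mathcal L+\deg\nu^*D\ge0$ whenever $\nu:C\to X$ is a morphism from a smooth projective curve and $\nu^*\cF\to\mathcal L$ is a nonzero map to a line bundle.
\end{defn}

For vector bundles this is the usual notion. Since $\nu^*$ is right exact, nefness passes to quotients and extensions of coherent sheaves. Tensor products and symmetric powers of nef vector bundles are nef (\cite[\S6.2]{Laz04II}, \cite{Bar71}).

Let $\cQ$ be a vector bundle. Let $\delta:S(\cQ)\to S(\cQ)\otimes S(\cQ)$ be the algebra homomorphism with $\delta(x)=x\otimes1+1\otimes x$ for $x\in\cQ$, and let $\delta_{i,l}:S^{i+l}(\cQ)\to S^i(\cQ)\otimes S^l(\cQ)$ be its components. In a local frame $x_1,\dots,x_r$, we have $\delta(s)=\sum_I\partial^{(I)}s\otimes x^I$, where $\partial^{(I)}x^J=\binom JIx^{J-I}$.

\begin{defn}\label{defn:taylor}
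A \emph{Taylor system of length $m$ in $\cQ$} is a family of coherent subsheaves $\cA_j\subset S^j(\cQ)$ of full rank, for $0\le j\le m$, such that
$$
\delta_{i,j-i}(\cA_j)\subset\cA_i\otimes S^{j-i}(\cQ)\qquad(0\le i\le j\le m).
$$
Equivalently, $\partial^{(I)}\cA_j\subset\cA_{j-|I|}$ in every local frame.
\end{defn}

Taking images under a surjection of vector bundles, or images of pullbacks under a surjective morphism of varieties, sends Taylor systems to Taylor systems.

\begin{defn}\label{defn:root}
Suppose that $H$ is the hyperplane class of an embedding $X\subset\mathbb P^N$, and let $d\in\mathbb Z_{>0}$. Take the inverse image of $X$ under the endomorphism of $\mathbb P^N$ that raises the coordinates to the $d$-th power. Let $Y_0\subset\mathbb P^N$ be a reduced irreducible component that maps onto $X$, and let $Y$ be its normalization. We call the finite morphism $\pi:Y\to X$ a \emph{$d$-th root cover}. The pullback $B$ to $Y$ of the hyperplane class of $Y_0$ is ample and globally generated, and $\pi^*H\sim dB$.
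\end{defn}

\section{Proof of Theorem~\ref{thm:det}}

We need two lemmas. The first is standard (cf.~\cite[Lemma~2.4]{EG19}).

\begin{lem}\label{lem:basic}
Let $\cE$ be a vector bundle on a projective variety $X$, and let $D\in\mathrm{Pic}(X)\otimes\mathbb Q$.
\begin{enumerate}[$(1)$]
\item Let $\pi:Y\to X$ be a surjective morphism of projective varieties, or a power of the absolute Frobenius. If $\cE\tw D$ is pseudo-effective, then so is $\pi^*\cE\tw{\pi^*D}$. The converse holds if $\pi$ is generically finite.
\item If $\cN\subset\cE$ is a coherent subsheaf of full rank and $\cN\tw D$ is nef, then $\cE\tw D$ is pseudo-effective.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The first assertion holds because generic global generation pulls back. For the converse, let $H$ be very ample on $X$, and choose $c\in\mathbb Z_{>0}$ and $\tau$ such that
\begin{equation}\label{eq:tau}
(\pi_*\cO_Y)(cH)\text{ is globally generated},\qquad 0\ne\tau:(\pi_*\cO_Y)(-cH)\to\cO_X .
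\end{equation}
Fix $\ep>0$ and put $\cF:=S^m(\cE)(mD+m\ep H)$. As $\pi^*H$ is big, $\pi^*\cF$ is generically globally generated for sufficiently divisible $m$. Pushing forward, we get a generically surjective map $\bigoplus\pi_*\cO_Y\to\cF\otimes\pi_*\cO_Y$. By \eqref{eq:tau}, $\cF(2cH)$ is generically globally generated. Since $c$ is independent of $m$, the assertion follows.

(2) Take a birational morphism $\mu:Y\to X$ from a projective variety such that $\cN':=\mu^*\cN/(\text{torsion})$ is locally free. Then $\cN'\tw{\mu^*D}$ is a nef twisted vector bundle, so it is pseudo-effective. The map $\cN'\to\mu^*\cE$ is generically surjective, and we conclude by (1).
\end{proof}

\begin{lem}\label{lem:taylor}
In Theorem~\ref{thm:criterion}, $(\mathrm c)$ implies $(\mathrm a)$.
\end{lem}
\begin{proof}
Let $0\to\cG\to\cE\to\pi^*\cQ\to0$ be exact with $\cG$ nef, and fix $\alpha$. By (c), there is a Taylor system $(\cA_j)$ of length $m=\alpha\beta$ in $\pi^*\cQ$ with every $\cA_j(\beta\pi^*H)$ globally generated. On an affine open subset of $Y$, choose a splitting $\sigma:\pi^*\cQ\to\cE$ and put
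$$
\cF_j:=\bigoplus_{i\le j}\sigma(\cA_i)\cdot S^{m-i}(\cG)\subset S^m(\cE).
$$
Any other splitting has the form $\sigma+u$ with $u:\pi^*\cQ\to\cG$. For $s\in\cA_i$, Taylor's formula gives
$$
(\sigma+u)(s)=\sum_I\sigma(\partial^{(I)}s)\,u(x)^I\in\sigma(s)+\sum_{l<i}\sigma(\cA_l)\cdot S^{i-l}(\cG).
$$
Hence neither $\cF_j$ nor the isomorphism $\cF_j/\cF_{j-1}\cong\cA_j\otimes S^{m-j}(\cG)$ depends on $\sigma$, and both are defined on all of $Y$. The sheaf $(\cF_j/\cF_{j-1})(\beta\pi^*H)$ is a quotient of a direct sum of copies of $S^{m-j}(\cG)$, so it is nef. Thus $\cF_m(\beta\pi^*H)$ is a nef subsheaf of full rank in $S^m(\cE)(\beta\pi^*H)$. By Lemma~\ref{lem:basic}~(2), $\cE\tw{\frac1\alpha\pi^*H}$ is pseudo-effective. Letting $\alpha\to\infty$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Let $H$ be a very ample divisor. We begin with (1), for which the argument depends on the characteristic.

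\medskip
\noindent\underline{Case of $\mathrm{char}(k)=0$}.
By Lemma~\ref{lem:basic}~(1), we may assume that $X$ is smooth. Put $n:=\dim X$. For every $m>0$, we construct a Taylor system $(\cA_j)$ of length $m$ in $\cQ$ such that every $\cA_j(K_X+(n+1)H)$ is globally generated. As the twist does not depend on $m$, this gives condition (c), and Lemma~\ref{lem:taylor} applies.

Let $f:P:=\mathbb P(\cQ)\to X$ be the projection and $\xi$ the tautological divisor. Put
$$
\Lambda:=\xi-K_{P/X}\sim(r+1)\xi-f^*\det\cQ .
$$
By the assumption on $\cQ$, for sufficiently divisible $l$ the linear system $|l(\Lambda+\frac1{2m}f^*H)|$ is free over a dense open subset $U\subset X$. Let $\Gamma$ be a general member. After shrinking $U$, we may assume that $\Gamma$ is smooth (possibly empty) over $U$. Put $\Delta:=\frac{1-\theta}l\Gamma$ with a small $\theta\in\mathbb Q_{>0}$. Since $\Lambda$ is $f$-ample,
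$$
A:=\Lambda+\tfrac1mf^*H-\Delta\sim_{\mathbb Q}\theta\Lambda+\tfrac{1+\theta}{2m}f^*H
$$
is ample.

For $0\le j\le m$, let $f_j:P_j\to X$ be the $j$-fold fiber product of $P$ over $X$, with projections $p_1,\dots,p_j$ to $P$. Set $\xi_j:=\sum_ip_i^*\xi$, $\Delta_j:=\sum_ip_i^*\Delta$, and
$$
\cB_j:=f_{j*}\bigl(\cO_{P_j}(\xi_j)\otimes\cJ(\Delta_j)\bigr)\subset\cQ^{\otimes j},
$$
where $\cJ$ denotes the multiplier ideal. Over $U$, the divisor $\Delta_j$ has simple normal crossing support and coefficients less than one, so $\cB_j$ has full rank. For every integer $a\ge1$, the divisor
$$
\xi_j+f_j^*(K_X+aH)-K_{P_j}-\Delta_j\sim_{\mathbb Q}\sum_ip_i^*A+\bigl(a-\tfrac jm\bigr)f_j^*H
$$
is ample. By Nadel's vanishing theorem \cite[Theorem~9.4.8]{Laz04II}, the sheaf $\cO_{P_j}(\xi_j+f_j^*(K_X+aH))\otimes\cJ(\Delta_j)$ has no higher cohomology. Taking $a\gg0$, we see that it has no higher direct images on $X$ either (\cite[Lemma~4.3.10]{Laz04I}). Therefore $H^i(X,\cB_j(K_X+aH))=0$ for $i>0$ and $a\ge1$. By Castelnuovo--Mumford regularity, $\cB_j(K_X+(n+1)H)$ is globally generated.

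Let $\cA_j$ be the image of $\cB_j$ in $S^j(\cQ)$. It remains to check that $(\cA_j)$ is a Taylor system. Let $h:P_j\to P_i$ be the projection to the first $i$ factors. Since $h$ is smooth and $\Delta_j\ge h^*\Delta_i$, we have $\cJ(\Delta_j)\subset\cJ(h^*\Delta_i)=h^*\cJ(\Delta_i)$, and so
$$
\cB_j\subset\cB_i\otimes\cQ^{\otimes(j-i)}.
$$
Moreover, $\cB_j$ is stable under permutations of the factors. For local sections $q_1,\dots,q_j$ of $\cQ$, we have
$$
\delta_{i,j-i}(q_1\cdots q_j)=\sum_{\Sigma\subset\{1,\dots,j\},\ |\Sigma|=i}\ \prod_{a\in\Sigma}q_a\otimes\prod_{a\notin\Sigma}q_a .
$$
Each summand is a permutation of the factors followed by the projection to $S^i(\cQ)\otimes S^{j-i}(\cQ)$, so it maps $\cB_j$ into $\cA_i\otimes S^{j-i}(\cQ)$, as required.

\medskip
\noindent\underline{Case of $\mathrm{char}(k)=p>0$}.
Let $F$ be the absolute Frobenius of $X$, and put $q:=p^e$. The $e$-th iterate of the Cartier operator on relative top forms of $\operatorname{Spec}S(\cQ)\to X$ (see \cite[Theorem~7.2]{Kat70}) is an $\cO_X$-linear map
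$$
S(\cQ)\otimes\det\cQ\to S(F^{e*}\cQ)\otimes(\det\cQ)^q .
$$
In a local frame, it sends $x^{qI}(x_1\cdots x_r)^{q-1}$ to $(F^{e*}x)^I$ and the other monomials to zero. The part with $|I|=1$ is a surjection
\begin{equation}\label{eq:cartier}
S^{(r+1)(q-1)+1}(\cQ)\otimes(\det\cQ)^{-(q-1)}\twoheadrightarrow F^{e*}\cQ .
\end{equation}
Fix $\ep\in\mathbb Q_{>0}$. By assumption, there is an $l>0$ with $l\ep\in\mathbb Z$ such that $S^{(r+1)l}(\cQ)(-l\det\cQ+l\ep H)$ is generically globally generated. Choose $c>0$ such that $S^{(r+1)b+1}(\cQ)(-b\det\cQ+cH)$ is globally generated for $0\le b<l$. Write $q-1=al+b$ with $0\le b<l$, and put $h:=al\ep+c$. Multiplying sections and applying \eqref{eq:cartier}, we obtain an injection
$$
\cO_X^{\oplus r}\hookrightarrow(F^{e*}\cQ)(hH).
$$
We now argue as in \cite[\S3]{EFI23}. The preimage of $\cO_X^{\oplus r}$ in $(F^{e*}\cE)(hH)$ has full rank, and it is nef because it is an extension of $\cO_X^{\oplus r}$ by $(F^{e*}\cG)(hH)$. By Lemma~\ref{lem:basic}, $\cE\tw{\frac hqH}$ is pseudo-effective. Since $h/q\le\ep+c/q$, we obtain (1) by letting $e\to\infty$ and then $\ep\to0$.

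\medskip
We turn to (2). Choose $d$ so large that $\cG\tw{-\frac1dH}$ is nef and $\cQ\tw{-\frac1{r+1}(\det\cQ+\frac1dH)}$ is pseudo-effective. Let $\pi:Y\to X$ be a $d$-th root cover, and put $\cQ':=\pi^*\cQ(-B)$. Then $\pi^*\cG(-B)$ is nef, and
$$
\cQ'\tw{-\tfrac1{r+1}\det\cQ'}=\pi^*\cQ\tw{-\tfrac1{r+1}(\pi^*\det\cQ+B)}
$$
is pseudo-effective. By (1), $\pi^*\cE(-B)$ is pseudo-effective. By Lemma~\ref{lem:basic}~(1), so is $\cE\tw{-\frac1dH}$. Hence $\cE$ is big.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}

Put $t:=c/(1-rc)$. Then $0\le t<1$, so we can choose an integer $N>0$ with $t<1-\frac2N$. Take distinct $a_1,\dots,a_N\in k$. Let $(z,\zeta)$ be affine coordinates on $\mathbb P^1\times\mathbb P^1$, and let $S$ be the blow-up at the points $(0,a_i)$. Let $C_1,\dots,C_N$ be the exceptional curves and $C_0$ the strict transform of $\{z=0\}$. Let $L$ and $L'$ be the pullbacks of $\{z=\infty\}$ and $\{\zeta=\infty\}$. Then $\operatorname{div}(z)=C_0+\dots+C_N-L$. We put
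$$
Z:=-C_0+C_1+\dots+C_N,
$$
and cover $S$ by the open subsets
$$
U_0:=S\setminus\bigcup_{j\ge0}C_j,\qquad U_i:=S\setminus\Bigl(L\cup\bigcup_{j\ne0,i}C_j\Bigr)\quad(1\le i\le N).
$$
Inside the constant sheaf $k(S)w\oplus k(S)x\oplus k(S)y$, we define a vector bundle $\cV$ by
\begin{align*}
\cV|_{U_0}&:=\cO\cdot w\oplus\cO\cdot x\oplus\cO(L)\cdot(y-x),\\
\cV|_{U_i}&:=\cO\cdot w\oplus\cO(Z)\cdot(x-a_iz^{-1}w)\oplus\cO(-Z)\cdot y .
\end{align*}
These definitions are compatible. Indeed, on $U_0\cap U_i$ both sheaves have the frame $w,x,y$, and on $U_i\cap U_j$ with $0<i<j$ both have the frame $w,zx,z^{-1}y$. Setting $\cR:=\cV/\cO_Sw$, we get an exact sequence of vector bundles
\begin{equation}\label{eq:V}\tag{$\flat$}
0\to\cO_S\to\cV\to\cR\to0
\end{equation}
with $\det\cR\cong\cO_S(L)$.

\begin{cl}\label{cl:R}
$S^m(\cR)(L)$ is generically globally generated for every $m\ge0$.
\end{cl}
\begin{proof}[Proof of Claim~\ref{cl:R}]
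From the definition, we read off that
$$
u:=xy\in H^0(S,S^2(\cR)),\quad v:=z(y-x)\in H^0(S,\cR),\quad zx\in H^0(S,\cR(L)).
$$
Since $y=x+z^{-1}v$ and $x^2=u-z^{-1}xv$, every form of degree $m$ in $x,y$ is a $k(S)$-linear combination of products $u^av^b$ and $zx\,u^av^b$ of degree $m$. All of these are sections of $S^m(\cR)(L)$.
\end{proof}

\begin{cl}\label{cl:V}
$\cV\tw{tL}$ is not pseudo-effective.
\end{cl}
\begin{proof}[Proof of Claim~\ref{cl:V}]
Choose $\ep\in\mathbb Q_{>0}$ with $t+2\ep<1-\frac2N$. Take $m>0$ with $mt,m\ep\in\mathbb Z$, and let
$$
s\in H^0\bigl(S,S^m(\cV)(m(t+\ep)L+m\ep L')\bigr).
$$
We regard $s=s(w,x,y)$ as a form of degree $m$ over $k(S)$, and show that $s(0,1,1)=0$. Then the bundle above is never generically globally generated. This implies the claim, since $L+L'$ is big.

The description of $\cV|_{U_0}$ shows that the coefficients of $s$ lie in
$$
\Phi:=\{\varphi\in k[z^{\pm1},\zeta]\mid\deg_\zeta\varphi\le m\ep\}.
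$$
Let $\nu$ denote the $z$-adic order. For $0\ne\varphi\in\Phi$, the polynomial $z^{-\nu(\varphi)}\varphi$ restricts on $\{z=0\}$ to a nonzero polynomial of degree at most $m\ep$, so it has multiplicity at most $m\ep$ at $(0,a_i)$. Thus
\begin{equation}\label{eq:ord}
\nu(\varphi)\ge\ord_{C_i}(\varphi)-m\ep\qquad(1\le i\le N).
\end{equation}
Write $s=\sum_js_j(w,x)y^{m-j}$, and put $P_j(T):=s_j(z,T)$. This is a polynomial in $T$ of degree at most $j$ with coefficients in $\Phi$. For $i\ge1$, a frame of $\cV$ at the generic point of $C_i$ is given by $w$, $z^{-1}(x-a_iz^{-1}w)$, $zy$. Expanding $s$ in this frame, we find
$$
P_j(T)=\sum_l\varphi_l\,z^{m-2l}(T-a_i)^l\quad\text{with }\ord_{C_i}(\varphi_l)\ge0 .
$$
Each $\varphi_lz^{m-2l}$ is a $k$-linear combination of the coefficients of $P_j$, so it lies in $\Phi$. By \eqref{eq:ord}, its $z$-adic order is at least $m-2l-m\ep$.

Suppose that $P_j\ne0$, and let $\mu$ be the least $z$-adic order of its coefficients. Then $(z^{-\mu}P_j)|_{z=0}$ is a nonzero element of $k(\zeta)[T]$ of degree at most $m$. By the above, it vanishes to order at least $(m-m\ep-\mu)/2$ at each of $a_1,\dots,a_N$. Counting roots, we obtain
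$$
\mu\ge m\bigl(1-\ep-\tfrac2N\bigr)>m(t+\ep).
$$
As $s_j(0,1)$ is the coefficient of $T^j$ in $P_j$, the element $\psi:=s(0,1,1)=\sum_js_j(0,1)$ of $\Phi$ satisfies $\nu(\psi)>m(t+\ep)$.

On the other hand, the substitution $(w,x,y)\mapsto(0,1,1)$ maps $\cV|_{U_0}$ to $\cO_{U_0}$. Hence $\psi$ has a pole of order at most $m(t+\ep)$ along $L$, that is, $\deg_z\psi\le m(t+\ep)$. Therefore $\psi=0$.
\end{proof}

We pull back \eqref{eq:V} and $L$ to $X_0:=S\times\mathbb P^{n-2}$, keeping the notation. Adding trivial summands, we get an exact sequence
$$
0\to\cO_{X_0}^{\oplus g}\to\cV'\to\cR'\to0,\qquad\cV':=\cV\oplus\cO_{X_0}^{\oplus(g+r-3)},\quad\cR':=\cR\oplus\cO_{X_0}^{\oplus(r-2)}.
$$
By Claim~\ref{cl:R}, every $S^m(\cR')(L)$ is generically globally generated, so $\cR'$ is pseudo-effective. Generic global generation passes to quotients and to a general slice $S\times\{\mathrm{pt}\}$, so $\cV'\tw{tL}$ is not pseudo-effective by Claim~\ref{cl:V}. Hence $\cV'\tw{tL+A}$ is not pseudo-effective for some ample $\mathbb Q$-divisor $A$.

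By the Bloch--Gieseker construction (\cite[Lemma~2.1]{BG71}; the Frobenius takes care of the $p$-part of the denominators), there are a finite surjective morphism $\pi:X\to X_0$ with $X$ smooth and an ample Cartier divisor $M\sim_{\mathbb Q}\pi^*(tL+A)$. Put
$$
\cG:=\cO_X(M)^{\oplus g},\qquad\cE:=\pi^*\cV'(M),\qquad\cQ:=\pi^*\cR'(M).
$$
Then $\cG$ is ample and $\cQ$ is big, while $\cE$ is not pseudo-effective by Lemma~\ref{lem:basic}~(1). Finally, $\det\cQ\sim\pi^*L+rM$ and $(1-rc)t=c$, so
$$
\cQ\tw{-c\det\cQ}=\pi^*\cR'\tw{(1-rc)\pi^*A}
$$
is big.
\qed

\begin{rem}\label{rem:question}
The bundle $\cQ$ in Theorem~\ref{thm:sharp} is not generically globally generated on any generically finite cover. Otherwise the pullback of $\cE$ would contain a nef subsheaf of full rank, contradicting Lemma~\ref{lem:basic}. In contrast, if $\mathrm{char}(k)>0$ and $\cQ$ is any vector bundle of rank $r$ with $\cQ\tw{-\frac1{r+1}\det\cQ}$ big, then $F^{e*}\cQ$ is generically globally generated for $e\gg0$. Indeed, in the argument after \eqref{eq:cartier} we may then take $\ep<0$, which gives $h\le0$ for $e\gg0$.
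\end{rem}

\section{Proof of Theorem~\ref{thm:criterion}}

The following lemma supplies the extensions on which condition (b) is tested.

\begin{lem}\label{lem:monad}
Let $\cQ$ be a vector bundle on a closed subvariety $Y_0\subset\mathbb P^N$. Then there is an exact sequence of vector bundles $0\to\cG\to\cE\to\cQ\to0$ such that $\cG$ is globally generated and $\cE$ is a subbundle $($that is, locally a direct summand$)$ of $W\otimes_k\cO_{Y_0}(1)$ for a finite-dimensional vector space $W$.
\end{lem}
\begin{proof}
Regard $\cQ$ as a coherent sheaf on $\mathbb P^N$. By Beilinson's theorem (\cite{Bei78}, \cite[Theorem~6.1]{EFS03}) applied to $\cQ(-1)$, there is a bounded complex $\cC^\bullet$ whose terms are finite direct sums of the bundles $\Omega^j_{\mathbb P^N}(j+1)$, and whose only cohomology sheaf is $\cQ$ in degree zero. By the Koszul complex, $\Omega^j_{\mathbb P^N}(j+1)$ is globally generated and is a subbundle of a direct sum of copies of $\cO_{\mathbb P^N}(1)$. Since $\cC^\bullet$ is bounded and exact in positive degrees, $\cK:=\ker(\cC^0\to\cC^1)$ is a subbundle of $\cC^0$. The exact sequence $\cC^{-1}\to\cK\to\cQ\to0$ stays exact on $Y_0$. We take $\cE:=\cK|_{Y_0}$, and let $\cG$ be the image of $\cC^{-1}|_{Y_0}$.
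\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Clearly (a) implies (b), and (c) implies (a) by Lemma~\ref{lem:taylor}. We assume (b) and prove (c). Condition (c) for a multiple of $H$ implies it for $H$, so we may assume that $H$ is very ample. Fix $\alpha$, put $d:=4\alpha$, and let $\pi:Y\to X$ be a $d$-th root cover. Applying Lemma~\ref{lem:monad} on $Y_0$ and pulling back to $Y$, we get an exact sequence
$$
0\to\cG\to\cE\to\pi^*\cQ\to0
$$
with $\cG$ globally generated and $\cE$ a subbundle of $W\otimes\cO_Y(B)$. By (b), $S^{m_0}(\cE)(m_0B)$ is generically globally generated for some $m_0>0$. Dividing $j$ by $m_0$ with remainder, we find $c_0$ such that $S^j(\cE)((j+c_0)B)$ is generically globally generated for all $j\ge0$.

Take $c$ and $\tau$ as in \eqref{eq:tau}. Choose an integer $l\ge\max\{c_0,2c\}$, and put $m:=dl$. For $0\le j\le m$, we set
\begin{align*}
V_j&:=H^0\bigl(Y,S^j(\cE)((3m-j)B)\bigr),\\
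\cB_j&:=\operatorname{Im}\bigl(V_j\otimes\cO_Y(-(3m-j)B)\to S^j(\cE)\bigr).
\end{align*}
Since $3m-j\ge j+c_0$, the subsheaf $\cB_j$ has full rank. Also, $\cB_j(3mB)\cong\cB_j(3l\pi^*H)$ is globally generated.

\begin{cl}\label{cl:B}
$(\cB_j)$ is a Taylor system in $\cE$.
\end{cl}
\begin{proof}[Proof of Claim~\ref{cl:B}]
Compose $\delta_{i,j-i}$ with the inclusion
$$
\iota:S^{j-i}(\cE)\hookrightarrow S^{j-i}(W)\otimes\cO_Y((j-i)B)
$$
in the second factor. On global sections, this maps $V_j$ to $V_i\otimes S^{j-i}(W)$. Hence it maps $\cB_j$ into $\cB_i\otimes S^{j-i}(W)\otimes\cO_Y((j-i)B)$. Applying a local retraction of $\iota$, we get $\delta_{i,j-i}(\cB_j)\subset\cB_i\otimes S^{j-i}(\cE)$.
\end{proof}

The images $\cB'_j\subset\pi^*S^j(\cQ)$ of the $\cB_j$ form a Taylor system in $\pi^*\cQ$. Let $\cA_j$ be the image of the composite
$$
(\pi_*\cB'_j)(-cH)\hookrightarrow S^j(\cQ)\otimes(\pi_*\cO_Y)(-cH)\xrightarrow{1\otimes\tau}S^j(\cQ).
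$$
By the projection formula and the generic surjectivity of $\tau$, the $\cA_j$ form a Taylor system of length $m$ in $\cQ$. As $\pi$ is finite, $(\pi_*\cB'_j)(3lH)$ is a quotient of a direct sum of copies of $\pi_*\cO_Y$. Hence $\cA_j((3l+2c)H)$ is globally generated by \eqref{eq:tau}. Thus (c) holds with $\beta:=4l$.
\end{proof}

\section{Proof of Theorem~\ref{thm:surface}}

Assume (d), and let $\cE$ be an extension as in (b) on a finite cover $X'\to X$. Pull back to a component of $Y\times_XX'$ that dominates $X$. The preimage of $\cN$ in the pullback of $\cE$ has full rank, and is nef after twisting by the pullback of $\ep H$. Since $\ep$ is arbitrary, Lemma~\ref{lem:basic} gives (b).

In the rest of this section we assume (c) and prove (d). We remove the negative quotients of $\cQ$ along curves one at a time, and use the Taylor system to show that the process stops.

We may assume that $H$ is very ample. For an irreducible curve $\Gamma\subset X$ of degree $d$, the divisor $dH-\Gamma$ is nef, because $\Gamma$ is set-theoretically cut out by hypersurfaces of degree $d$, and $\Gamma^2\le d^2$ by the Hodge index theorem. Fix $\ep\in\mathbb Q_{>0}$, and put $r:=\rank\cQ$, $h:=H^2$, and $\kappa:=|c_1(\cQ)\cdot H|$. Choose $\alpha$ with
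\begin{equation}\label{eq:alpha}
\frac1\alpha\exp\Bigl(\frac{\kappa+2}\ep\Bigr)\le\min\Bigl\{\ep,\frac1{rh}\Bigr\},
\end{equation}
and take $\beta$ and a Taylor system of length $m:=\alpha\beta$ as in (c).

\medskip
\noindent\underline{Construction of the cover}.
Let $\mu:X_1\to X$ be a composite of blow-ups, with a simple normal crossing divisor $\sum_i\Gamma_i$ on $X_1$ that contains the exceptional locus and the preimage of the support of every $S^j(\cQ)/\cA_j$. Let $Z$ be an effective exceptional $\mathbb Q$-divisor such that $\ep\mu^*H-Z$ is ample. If $\mathrm{char}(k)=p>0$, we take its coefficients in $\mathbb Z[1/p]$. Put $A:=2\ep\mu^*H-Z$ and $d_i:=\mu^*H\cdot\Gamma_i$. Choose an integer $M>0$, a power of $p$ if $\mathrm{char}(k)=p>0$, such that $MZ$ is integral and
$$
M\ge rd_i,\qquad M(A\cdot\Gamma_i)\ge\max\{|\Gamma_i^2|,2g(\Gamma_i)\}\qquad\text{for all }i.
$$

There is a finite surjective morphism $\rho:Y\to X_1$ from a smooth surface such that $\rho^*\Gamma_i=MC_i$ with $C_i$ smooth and irreducible. In positive characteristic, we take the $k$-linear Frobenius of degree $M^2$. In characteristic zero, we take Kawamata's cover \cite[Theorem~17]{Kaw81}, obtained by extracting $M$-th roots of $\Gamma_i+H_{i,1}$ and $\Gamma_i+H_{i,2}$ for suitable general very ample curves $H_{i,1},H_{i,2}$. Its Galois group is abelian and is generated by the inertia groups of these very ample curves. Each of these groups fixes a point on every component of the smooth curve $C_i$. So the Galois group preserves every component, and $C_i$ is irreducible.

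Put $\pi:=\mu\circ\rho$. From now on, $H$, $A$, and $Z$ denote the pullbacks to $Y$. Then $A-\ep H$ is ample and $|C_i^2|\le A\cdot C_i$. In positive characteristic, we also have $2g(C_i)\le A\cdot C_i$. The divisor
$$
D_i:=\tfrac1M\pi^*\mu_*\Gamma_i
$$
is integral, effective, and supported on $\bigcup_lC_l$. Moreover $\frac{d_i}MH-D_i$ is nef, and $D_i\ge C_i$ if $d_i>0$.

\medskip
\noindent\underline{The modification step}.
A \emph{stage} consists of a locally free subsheaf $\cN\subset\pi^*\cQ$, a Taylor system $(\cA_j)$ of length $m$ in $\cN$, and $\theta\in\mathbb Q_{>0}$, such that for all $j$:
\begin{itemize}
\item $\cA_j=S^j(\cN)=\pi^*S^j(\cQ)$ outside $\bigcup_iC_i$;
\item $\cA_j\tw{\theta H}$ is nef.
\end{itemize}
Pulling back the given Taylor system, we get a first stage with $\cN=\pi^*\cQ$ and $\theta=\beta$.

Suppose that at some stage $\cN\tw{2A}$ is not nef on $C:=C_i$. Put $b:=A\cdot C$. Then $\cN|_C$ has a nonzero semistable quotient bundle $\cT$ of slope at most $-b$, which in positive characteristic can be taken of rank one. In characteristic zero, this follows from \cite[Theorem~2.4]{Har71}. In positive characteristic, suppose that all quotient line bundles have degree greater than $-b$. By Serre duality, $\cN|_C$ becomes globally generated after tensoring with a line bundle of degree $\lceil b\rceil+2g(C)-1\le2b$, which is a contradiction. In both cases, every $S^j(\cT)$ is semistable.

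Let $\cN':=\ker(\cN\to\cT)$. Near a point of $C$, let $z$ be an equation of $C$. Take a frame $(w,e)$ of $\cN$, where $w$ and $e$ are tuples and $w$ restricts to a frame of $\ker(\cN|_C\to\cT)$. Then $(w,ze)$ is a frame of $\cN'$, and $ze$ spans the subbundle $\cT(-C)\subset\cN'|_C$. Let $a\ge0$ be the least integer such that $\cA_j\subset S^j(\cN')(aC)$ for all $j$. This inclusion can be tested at the generic point of $C$.

\begin{cl}\label{cl:a}
We have $ab\le\theta(H\cdot C)$. In particular $a\le\theta/\ep$, and $a=0$ if $d_i=0$.
\end{cl}
\begin{proof}[Proof of Claim~\ref{cl:a}]
We may assume that $a>0$. Consider all germs $s=\sum s_{I,J}w^Ie^J$ of the sheaves $\cA_0,\dots,\cA_m$ at the generic point of $C$. They satisfy $\ord_C(s_{I,J})\ge|J|-a$, with equality for some $(s,I,J)$. Choose such a triple with $j:=|J|$ minimal. Then $j\ge a$. Replacing $s$ by $\partial_w^{(I)}s$, we may assume that $I=0$. Hence the map $\cA_j\to S^j(\cN')(aC)|_C$ is nonzero. By the minimality of $j$, its image lies in $S^j(\cT)((a-j)C)$. This bundle is semistable of slope at most
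$$
-jb+(j-a)|C^2|\le-ab .
$$
The image has slope at least $-\theta(H\cdot C)$, because $\cA_j\tw{\theta H}$ is nef. This gives the inequality, and the rest follows from $b\ge\ep(H\cdot C)$ and $b>0$.
\end{proof}

We now close the system under differentiation with respect to $\cN'$. Let $\cA'_j\subset S^j(\cN')(aC)$ be the sum of the images of the maps
\begin{equation}\label{eq:contract}
S^l(\cN')^\vee\otimes\cA_{j+l}\to S^j(\cN')(aC)\qquad(0\le l\le m-j)
\end{equation}
induced by $\delta_{j,l}$. Locally, $\cA'_j$ is generated by the $\partial_{ze}^{(J)}\partial_w^{(I)}\cA_{j+|I|+|J|}$. In particular, the family $(\cA'_j)$ is stable under these operators.

\begin{cl}\label{cl:nef}
$\cA'_j\tw{\theta H}$ is nef.
\end{cl}
\begin{proof}[Proof of Claim~\ref{cl:nef}]
Filter $\cA'_j$ by the partial sums over $l$ in \eqref{eq:contract}. The piece for $l=0$ is $\cA_j$. For $l\ge1$, the graded piece $\cF_l$ is supported on $C$, since $\cN'=\cN$ elsewhere. The operators $\partial_w^{(I)}$ preserve the system $(\cA_j)$, so the operators $\partial_{ze}^{(J)}\partial_w^{(I)}$ with $I\ne0$ and $|I|+|J|=l$ contribute nothing to $\cF_l$. On $C$, they span the kernel of $S^l(\cN')^\vee|_C\to S^l(\cT(-C))^\vee$. Hence $\cF_l|_C$ is a quotient of
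$$
S^l(\cT(-C))^\vee\otimes\cA_{j+l}|_C .
$$
The first factor is semistable of slope at least $l(b+C^2)\ge0$, and is a line bundle in positive characteristic, so it is nef. Thus $\cF_l\tw{\theta H}$ is nef, and the claim follows.
\end{proof}

By Claim~\ref{cl:a}, we have $aD_i\ge aC$. Together with Claim~\ref{cl:nef}, this shows that
$$
\cN',\qquad\bigl(\cA'_j(-aD_i)\bigr)_j,\qquad\theta':=\theta+\frac{ad_i}M
$$
form a new stage, and that $\theta'\le\theta\exp(d_i/(\ep M))$.

\medskip
\noindent\underline{Termination}.
We repeat the step as long as possible. At each stage, put
$$
\gamma:=\frac{(c_1(\pi^*\cQ)-c_1(\cN))\cdot H}{\deg\pi}.
$$
Initially $\gamma=0$. A step along $C_i$ increases $\gamma$ by $\rank(\cT)\,d_i/M$, which lies between $d_i/M$ and $1$. Hence $\theta\le\beta\exp(\gamma/\ep)$ at every stage.

On an irreducible curve different from all the $C_i$, the map $\cA_m\to S^m(\cN)$ is generically surjective. Therefore
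\begin{equation}\label{eq:off}
\cN\tw{\tfrac\theta mH}\text{ is nef on every irreducible curve other than the }C_i .
\end{equation}
Applying this to the components of a general member of the free linear system $|H|$, we get $\gamma\le\kappa+rh\theta/m$. If $\gamma\le\kappa+2$, then \eqref{eq:alpha} gives $\theta/m\le\min\{\ep,1/(rh)\}$, and so $\gamma\le\kappa+1$. By induction, $\gamma\le\kappa+1$ and $\theta/m\le\ep$ at every stage.

Consequently, there are only finitely many steps with $d_i>0$. In each later step we have $a=0$, so $\cA_1$ can only grow, while $\cN$ shrinks at the generic point of some $C_i$. The sum of the lengths of $\cN/\cA_1$ at these generic points thus drops, and the process stops.

At the last stage, $\cN\tw{2A}$ is nef on every $C_i$. It is nef on all other curves by \eqref{eq:off}, since $\theta/m\le\ep$ and $2A-\ep H$ is ample. As $2A=4\ep H-2Z$, the subsheaf $\cN(-2Z)\subset\pi^*\cQ$ satisfies (d) with $4\ep$ in place of $\ep$.
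\qed

\begin{rem}
The argument that (d) implies (b) works in every dimension, with $\pi$ generically finite. The proof of the converse uses that the curves testing nefness are divisors, and we make no claim about the converse when $\dim X\ge3$.
\end{rem}

\end{document}
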